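\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\mf}{\mathfrak}
\newcommand{\bs}{\boldsymbol}
\newcommand{\e}{\varepsilon}
\newcommand{\Nm}{\mathrm{N}}

\begin{document}
\title[Erd\H{o}s discrepancy in number fields]{The Erd\H{o}s discrepancy problem in number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Erd\H{o}s discrepancy problem for functions on the ideals of a number field $K$, ordered by norm.

For arbitrary $\pm1$-valued functions, we prove that the discrepancy is infinite whenever some element of the Galois group fixes an odd number of embeddings of $K$. This settles the problem for every field of odd degree, and for every field of degree $d\geq 3$ with Galois group $S_d$. For $K\neq\mb{Q}$ the proof uses no correlation estimates for multiplicative functions. It combines the Maynard--Tao theorem with Gallai's theorem.

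The large sums that we find lie in short intervals. For Galois fields, we show that every $\pm1$-valued function has large short sums if and only if the degree is odd.

For completely multiplicative $\pm1$-valued functions, we prove that the discrepancy is infinite in every number field.
\end{abstract}

\maketitle

\section{Introduction and Results}

Erd\H{o}s~\cite{Erdos} asked whether every $f:\mb{N}\to\{-1,+1\}$ satisfies
\begin{equation}\label{eq_edp}
\sup_{a,x\geq 1}\Big|\sum_{n\leq x}f(an)\Big|=\infty.
\end{equation}
Tao~\cite[Theorem 1.1]{TaoEDP} proved that it does, and that~\eqref{eq_edp} holds also for all $f$ with values in the unit circle $S^1$. His proof starts from a reduction to completely multiplicative functions, found by the Polymath 5 project, and then applies his logarithmically averaged form of Elliott's conjecture~\cite{TaoElliott}.

The question makes sense in any global field, and its answer depends on the field. Over $\mb{F}_q[t]$, with polynomials ordered by degree, Polymath 5 found completely multiplicative counterexamples. Klurman, Mangerel and Ter\"av\"ainen~\cite{KMT} describe these, distinguish between a \emph{long sum} and a \emph{short sum} discrepancy, and determine the completely multiplicative functions on $\mb{F}_q[t]$ for which the latter is finite.

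Here we treat number fields, for which we know of no earlier results beyond $\mb{Q}$. Let $K$ be a number field of degree $d$, let $\mc{I}$ be the set of non-zero ideals of its ring of integers, and let $\Nm\mf{a}$ be the norm of $\mf{a}\in\mc{I}$. For $f:\mc{I}\to\mb{C}$, the analogue of the left-hand side of~\eqref{eq_edp} is the \emph{long sum discrepancy}
\[
\mc{D}_f:=\sup_{\substack{\mf{d}\in\mc{I}\\ x\geq 1}}\Big|\sum_{\Nm\mf{a}\leq x}f(\mf{d}\mf{a})\Big|.
\]
The Erd\H{o}s discrepancy problem for $K$ asks whether $\mc{D}_f=\infty$ for all $f:\mc{I}\to\{-1,+1\}$.

This does not follow from~\eqref{eq_edp} by restriction, since the rational integers account for only about $x^{1/d}$ terms of the sum. Moreover, two new features appear when $d\geq 2$. Ideals of equal norm enter the sum together and may cancel one another. Also, the norms of ideals have density zero in $\mb{N}$, so a correlation estimate with an error term of density $o(1)$ says nothing about them. The second difficulty is discussed for sparse multiplicative functions in~\cite[Section 5]{KMPT}.

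\subsection{Arbitrary functions}

Let $L$ be the Galois closure of $K$. We regard $\Gamma:=\mathrm{Gal}(L/\mb{Q})$ as a transitive group of permutations of the $d$ embeddings of $K$ into $L$.

\begin{cor}[Fields of odd degree and generic fields]\label{cor_main}
Suppose that $d$ is odd, or that $d\geq 3$ and $\Gamma$ is doubly transitive (for instance, $\Gamma=S_d$). Then $\mc{D}_f=\infty$ for every $f:\mc{I}\to\{-1,+1\}$.
\end{cor}

We deduce this from a theorem with a weaker hypothesis and a stronger conclusion. Adapting the definition in~\cite{KMT}, we define the \emph{short sum discrepancy} by
\[
\mc{S}_f:=\sup_{H\in\mb{N}}\ \limsup_{x\to\infty}\ \sup_{\mf{d}\in\mc{I}}\Big|\sum_{x<\Nm\mf{a}\leq x+H}f(\mf{d}\mf{a})\Big|.
\]
Clearly $\mc{S}_f\leq 2\mc{D}_f$.

\begin{thm}\label{thm_main}
Let $K$ be a number field.
\begin{enumerate}
\item[a)] If some element of $\Gamma$ has an odd number of fixed points, then $\mc{S}_f=\infty$ for every $f:\mc{I}\to\{-1,+1\}$.
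\item[b)] If some element of $\Gamma$ has exactly one fixed point, then $\mc{S}_f=\infty$ for every $f:\mc{I}\to S^1$.
\end{enumerate}
\end{thm}

For $K=\mb{Q}$ this is a reformulation of Tao's theorem. For all other fields our proof is independent of that theorem.

\subsection{Galois fields}

Neither hypothesis in Theorem~\ref{thm_main} can be dropped. Among Galois fields, both are necessary as well as sufficient.

\begin{thm}[Short sums detect the parity of the degree]\label{thm_galois}
Let $K/\mb{Q}$ be Galois.
\begin{enumerate}
\item[a)] There exists $f:\mc{I}\to\{-1,+1\}$ with $\mc{S}_f<\infty$ if and only if $d$ is even.
\item[b)] There exists $f:\mc{I}\to S^1$ with $\mc{S}_f<\infty$ if and only if $d\geq 2$.
\end{enumerate}
\end{thm}

\subsection{Completely multiplicative functions}

Erd\H{o}s singled out the completely multiplicative case of his question. In this case we need no hypothesis on the field.

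\begin{thm}[The multiplicative problem in every number field]\label{thm_mult}
Let $K$ be any number field, and let $f:\mc{I}\to\{-1,+1\}$ be completely multiplicative. Then
\[
\sup_{x\geq 1}\Big|\sum_{\Nm\mf{a}\leq x}f(\mf{a})\Big|=\infty.
\]
Moreover, $\mc{S}_f<\infty$ if and only if $K$ is quadratic and $f(\mf{p})=-f(\mf{p}')$ for every split prime $(p)=\mf{p}\mf{p}'$.
\end{thm}

Thus the completely multiplicative $\pm1$ counterexamples over $\mb{F}_q[t]$ have no counterpart in any number field.

One case of the $\pm1$ problem is left open. If every element of $\Gamma$ has an even number of fixed points, as for $K=\mb{Q}(i)$, we do not know whether $\mc{D}_f=\infty$ for all $\pm1$-valued $f$ that are not completely multiplicative. By Theorem~\ref{thm_galois}, this cannot be proved in general by way of $\mc{S}_f$.

\section{Strategy of Proofs}

For $n\in\mb{N}$ we write
\begin{equation}\label{eq_Tn}
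(T_nf)(\mf{d}):=\sum_{\Nm\mf{a}=n}f(\mf{d}\mf{a}),
\end{equation}
so that the sums defining $\mc{D}_f$ and $\mc{S}_f$ are sums of $(T_nf)(\mf{d})$ over intervals of $n$. The proof of Theorem~\ref{thm_main} has two parts. We find a short interval in which many terms are non-zero, and we then delete those terms that point in the wrong direction.

\subsection{Producing non-zero terms}

Suppose that $f$ is $\pm1$-valued and that $p\neq\ell$ are primes, each the norm of an odd number of ideals. Then $T_{p\ell}f$ never vanishes, by parity. To place many such products $p\ell$ close together, we use Maynard's extension to linear forms of a theorem of Thorner~\cite{Thorner}. A set of linear forms is \emph{admissible} if their product has no fixed prime divisor.

\begin{thm}[Maynard--Tao theorem for Chebotarev sets]\label{thm_maynard}
Let $L/\mb{Q}$ be Galois with discriminant $\Delta_L$, and let $\mc{P}$ be the set of primes $p\nmid\Delta_L$ with a given Frobenius class. For every $m\in\mb{N}$ there is $k=k(m,L)$ with the following property. Let $L_i(y)=a_iy+b_i$, $1\leq i\leq k$, be an admissible set of distinct linear forms with $a_i,b_i\in\mb{N}$ and $(a_i,\Delta_L)=1$. Then for infinitely many $y\in\mb{N}$, at least $m$ of the numbers $L_i(y)$ lie in $\mc{P}$.
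\end{thm}

\begin{proof}
See~\cite[Theorem 3.5]{Maynard}.
\end{proof}

We apply this to integers $x+h_i=p_iL_i(y)$, where the $p_i$ are fixed primes. Attaching a separate prime to each shift, in order to alter the terms one at a time, is the ``rotation trick'' of Klurman, Mangerel, Pohoata and Ter\"av\"ainen~\cite{KMPT}; see also~\cite{KMT}. In those papers the cofactors are controlled by a pretentiousness assumption. We have no such control. Instead we keep the cofactors fixed, and multiply the whole interval by powers of the $p_i$.

\subsection{Deleting terms}

For an unramified prime $p$, the sequence $u\mapsto T_{p^u}$ satisfies a linear recurrence of order $d$, and so extends to negative $u$. For example, if $(p)=\mf{p}\mf{p}'$ splits in a quadratic field, and $\alpha,\beta$ are the operators of dilation by $\mf{p},\mf{p}'$, then
\[
T_{p^u}=\frac{\alpha^{u+1}-\beta^{u+1}}{\alpha-\beta}.
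\]
In general, the term with index $-d$ is a single dilation up to sign, and the term with index $1-d$ is zero when $d\geq2$. Formally, then, multiplying all the $x+h_i$ by $p_j^{-d}$ deletes the $j$th term and preserves the others. Any subsum can be isolated in this way, and some subsum is large.

Negative exponents do not correspond to sums over ideals. The main point of the proof is that they can be imitated by positive ones. In Proposition~\ref{prop_recurrence} we show that, after reduction modulo a large number, the sums at a suitable ideal $\mf{d}$ are nearly unchanged when all the exponents are increased by a suitable amount. This amount is bounded independently of $x$. Only finitely many dilated intervals can therefore occur, and we can arrange in advance that they contain no other norms. That last step is modeled on the construction of consecutive primes by Banks, Freiberg and Turnage-Butterbaugh~\cite{BFT}.

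\subsection{The multiplicative result}

In Theorem~\ref{thm_mult} only quadratic fields present a difficulty. There the sum reduces to a combination of partial sums of one multiplicative function on $\mb{N}$, taken at incommensurable scales. We separate the scales using Kronecker's theorem and the following case of Chudakov's conjecture.

\begin{thm}[Klurman--Mangerel~\cite{KM}]\label{thm_chudakov}
Let $\chi:\mb{N}\to\mb{C}$ be completely multiplicative. Suppose that $\chi$ takes finitely many values, vanishes at only finitely many primes, and has bounded partial sums. Then $\chi$ is a Dirichlet character.
\end{thm}

\subsection{Structure of the Paper}

Section~\ref{sec_short} contains the proofs of Theorem~\ref{thm_main} and Corollary~\ref{cor_main}. The examples for Theorem~\ref{thm_galois} are constructed in Section~\ref{sec_galois}, and Theorem~\ref{thm_mult} is proved in Section~\ref{sec_long}.

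\section{Notation}

We write $\mc{J}$ for the group of non-zero fractional ideals of $K$, and $\Lambda:=\mb{Z}[\mc{J}]$ for its group ring, with basis elements $[\mf{a}]$. For $n\in\mb{N}$, the symbol $[n]$ refers to the principal ideal $(n)$. Since $\mc{J}$ is free abelian, $\Lambda$ is a ring of Laurent polynomials, and in particular an integral domain.

For any abelian group $A$, the ring $\Lambda$ acts on functions $\phi:\mc{J}\to A$ by $([\mf{a}]\phi)(\mf{d}):=\phi(\mf{a}\mf{d})$. Functions on $\mc{I}$ are extended by zero to $\mc{J}$. In agreement with~\eqref{eq_Tn}, we put
\[
T_n:=\sum_{\mf{a}\in\mc{I},\ \Nm\mf{a}=n}[\mf{a}]\in\Lambda.
\]
Then $T_{mn}=T_mT_n$ whenever $(m,n)=1$.

For a prime ideal $\mf{p}\mid p$, we define $\deg\mf{p}$ by $\Nm\mf{p}=p^{\deg\mf{p}}$. We let $R$ be the product of the primes that ramify in $K$; these are the primes dividing $\Delta_L$. If $p\nmid R$, then the numbers $\deg\mf{p}$ for $\mf{p}\mid p$ are the cycle lengths of a Frobenius element at $p$. In particular they sum to $d$, and the number of ideals of norm $p$ is the number of fixed points of that element.

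As usual, $\omega(n)$ is the number of distinct prime factors of $n$. The standard basis of $\mb{Z}^k$ is $\bs{e}_1,\ldots,\bs{e}_k$, and $\bs{1}:=(1,\ldots,1)$. Finally, we set $F:=d!$.

\section{The Short Sum Discrepancy}\label{sec_short}

We assume that $d\geq 2$ until Subsection~\ref{sub_conclusion}.

\subsection{Negative exponents}

Let $p\nmid R$. By unique factorization of ideals, we have $\sum_{u\geq0}T_{p^u}X^u=P_p(X)^{-1}$ in $\Lambda[[X]]$, where
\[
P_p(X):=\prod_{\mf{p}\mid p}\big(1-[\mf{p}]X^{\deg\mf{p}}\big)=1+c_1X+\cdots+c_dX^d.
\]
The coefficient $c_d=\pm[p]$ is a unit of $\Lambda$, so the recurrence below can be solved in both directions.

\begin{defn}
Let $t_p:\mb{Z}\to\Lambda$ be the solution of
\begin{equation}\label{eq_rec}
t_p(u)+c_1t_p(u-1)+\cdots+c_dt_p(u-d)=0\qquad(u\in\mb{Z})
\end{equation}
with $t_p(0)=1$ and $t_p(-1)=\cdots=t_p(1-d)=0$.
\end{defn}

\begin{lem}\label{lem_tp}
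Let $p\nmid R$.
\begin{enumerate}
\item We have $t_p(u)=T_{p^u}$ for $u\geq 0$. Also, $t_p(1-d)=0$ and $t_p(-d)=\pm[p]^{-1}$.
\item For each $u\in\mb{Z}$ there are elements $\beta_{\mf{p}}(u)$ of the fraction field of $\Lambda$ such that
\[
t_p(u+F\nu)=\sum_{\mf{p}\mid p}\beta_{\mf{p}}(u)\,[\mf{p}^{F/\deg\mf{p}}]^{\nu}\qquad\text{for all }\nu\in\mb{Z}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The equations~\eqref{eq_rec} with $u\geq1$ say that $P_p(X)\sum_{u\geq0}t_p(u)X^u=1$, which gives the first claim. The second is part of the definition, because $d\geq2$. Taking $u=0$ in~\eqref{eq_rec} gives $1+c_dt_p(-d)=0$, which is the third.

(2) Each $\deg\mf{p}$ divides $F$, so $P_p(X)$ divides $\prod_{\mf{p}\mid p}(1-[\mf{p}^{F/\deg\mf{p}}]X^F)$ in $\Lambda[X]$. Hence the sequence $\nu\mapsto t_p(u+F\nu)$ satisfies the linear recurrence with characteristic roots $[\mf{p}^{F/\deg\mf{p}}]$, $\mf{p}\mid p$. These are distinct non-zero elements of the fraction field of $\Lambda$, and the claim follows.
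\end{proof}

\subsection{A recurrence property}

We need the following case of Gallai's multidimensional van der Waerden theorem (see~\cite[Chapter 2]{GRS}).

\begin{lem}[Gallai]\label{lem_gallai}
For all $s,c\in\mb{N}$ there is $\nu_0\in\mb{N}$ such that every coloring of $\{0,\ldots,\nu_0\}^s$ with $c$ colors has a monochromatic subset $\{\bs{a},\bs{a}+\nu\bs{e}_1,\ldots,\bs{a}+\nu\bs{e}_s\}$ with $1\leq\nu\leq\nu_0$.
\end{lem}

The number of terms in $T_{p^u}$ grows with $u$, so Gallai's theorem does not apply to these sums directly. The formula in Lemma~\ref{lem_tp}(2) has boundedly many terms, but its coefficients have denominators. The next lemma removes them. A related use of difference equations appears in the periodic decomposition theorem of Kari and Szabados~\cite{KS}.

\begin{lem}\label{lem_divide}
Let $A$ be a divisible abelian group, and let $\Delta\in\Lambda$ be non-zero. For every $\phi:\mc{J}\to A$ there is $\Phi:\mc{J}\to A$ with $\Delta\Phi=\phi$.
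\end{lem}

\begin{proof}
Identify functions $\mc{J}\to A$ with additive maps $\Lambda\to A$. The equation then reads $\Phi(\Delta\lambda)=\phi(\lambda)$ for all $\lambda\in\Lambda$. Since $\Lambda$ is a domain, this defines an additive map on the subgroup $\Delta\Lambda$. Since $A$ is divisible, that map extends to $\Lambda$.
\end{proof}

Given distinct primes $p_1,\ldots,p_k$ not dividing $R$, we write
\[
t(\bs{u}):=t_{p_1}(u_1)\cdots t_{p_k}(u_k)\qquad(\bs{u}\in\mb{Z}^k).
\]

\begin{prop}\label{prop_recurrence}
Let $p_1,\ldots,p_k$ be as above, let $U\subset\mb{Z}^k$ be finite, and let $\e>0$. Let $\mb{T}$ be a finite-dimensional torus, with its topology given by a translation-invariant metric $\|z-z'\|$. Then there is $\nu_0\in\mb{N}$ with the following property. For every $\phi:\mc{J}\to\mb{T}$ there are an integer $1\leq\nu\leq\nu_0$ and an ideal $\mf{d}\in\mc{I}$ such that
\[
\big\|\big(t(\bs{u}+F\nu\bs{1})\phi\big)(\mf{d})-\big(t(\bs{u})\phi\big)(\mf{d})\big\|\leq\e\qquad\text{for all }\bs{u}\in U.
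\]
\end{prop}

It is essential that $\nu_0$ does not depend on $\phi$.

\begin{proof}
Multiply together the formulas of Lemma~\ref{lem_tp}(2) for $p_1,\ldots,p_k$, and clear the denominators that occur for the finitely many $\bs{u}\in U$. We obtain ideals $\mf{g}_1,\ldots,\mf{g}_s\in\mc{I}$, a non-zero $\Delta\in\Lambda$, and elements $b_j(\bs{u})\in\Lambda$ such that
\[
\Delta\,t(\bs{u}+F\nu\bs{1})=\sum_{j=1}^sb_j(\bs{u})[\mf{g}_j]^{\nu}\qquad(\bs{u}\in U,\ \nu\in\mb{Z}).
\]
Partition $\mb{T}$ into finitely many cells of diameter at most $\e/s$, say $c$ of them. Let $\nu_0$ be given by Lemma~\ref{lem_gallai} for dimension $s$ and $c^{s|U|}$ colors.

Now let $\phi$ be given. By Lemma~\ref{lem_divide} we can write $\phi=\Delta\Phi$ with $\Phi:\mc{J}\to\mb{T}$. Setting $\Phi_{j,\bs{u}}:=b_j(\bs{u})\Phi$, we have
\begin{equation}\label{eq_waves}
\big(t(\bs{u}+F\nu\bs{1})\phi\big)(\mf{d})=\sum_{j=1}^s\Phi_{j,\bs{u}}(\mf{d}\mf{g}_j^{\nu})\qquad(\bs{u}\in U,\ \nu\in\mb{Z},\ \mf{d}\in\mc{J}).
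\end{equation}
Color $\bs{a}\in\{0,\ldots,\nu_0\}^s$ by recording, for each pair $(j,\bs{u})$, the cell that contains $\Phi_{j,\bs{u}}(\mf{g}_1^{a_1}\cdots\mf{g}_s^{a_s})$. Take $\bs{a}$ and $\nu$ from Lemma~\ref{lem_gallai}, and put $\mf{d}:=\mf{g}_1^{a_1}\cdots\mf{g}_s^{a_s}\in\mc{I}$. Then
\[
\|\Phi_{j,\bs{u}}(\mf{d}\mf{g}_j^{\nu})-\Phi_{j,\bs{u}}(\mf{d})\|\leq\e/s
\]
for all $j$ and $\bs{u}$. We conclude by comparing~\eqref{eq_waves} at $\nu$ with~\eqref{eq_waves} at $0$.
\end{proof}

\subsection{Intervals containing few norms}

\begin{lem}\label{lem_intervals}
Let $\mc{P}$, $m$ and $k$ be as in Theorem~\ref{thm_maynard}. Put $h_i:=i\cdot k!$ for $1\leq i\leq k$, and let $p_1,\ldots,p_k\in\mc{P}$ be distinct primes exceeding $h_k$. Let $\mc{B}\subset\mb{N}$ be finite. Then there are infinitely many $x\in\mb{N}$ such that:
\begin{enumerate}
\item[(i)] for each $i$ we have $x+h_i=p_i\ell_i$, where $\ell_i$ is an integer coprime to $p_1\cdots p_k$;
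\item[(ii)] at least $m$ of $\ell_1,\ldots,\ell_k$ lie in $\mc{P}$;
\item[(iii)] if $D\in\mc{B}$ and $Dx<n\leq D(x+h_k)$, then $T_n=0$ unless $n=D(x+h_i)$ for some $i$.
\end{enumerate}
\end{lem}

\begin{proof}
By Jordan's theorem (see~\cite{Serre}), a transitive group of permutations of $d\geq2$ points has an element with no fixed point. By Chebotarev's theorem, infinitely many primes $q$ are therefore not the norm of any ideal. For such a prime, $T_n=0$ whenever $n\equiv q\pmod{q^2}$.

Consider the finitely many pairs of integers $(D,j)$ with $D\in\mc{B}$, $1\leq j\leq Dh_k$ and $j\notin\{Dh_1,\ldots,Dh_k\}$. Assign to them distinct primes $q_{D,j}$ of the above kind, with $q_{D,j}>Dh_k$ and $q_{D,j}\nmid Rp_1\cdots p_k$. We impose the congruences
\[
x+h_i\equiv p_i\pmod{p_i^2},\qquad Dx+j\equiv q_{D,j}\pmod{q_{D,j}^2}
\]
for all $i$ and all $(D,j)$. By the Chinese remainder theorem they hold for all $x=Wy+x_0$, where $W:=\prod_i p_i^2\prod_{(D,j)}q_{D,j}^2$ and $x_0\in\mb{N}$ is suitably chosen. Every such $x$ satisfies (iii).

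Put $L_i(y):=(Wy+x_0+h_i)/p_i$. We claim that all values of $L_i$ are coprime to $W$, which gives (i). Indeed, $L_i(y)\equiv1\pmod{p_i}$. If $p_{i'}\mid x+h_i$ with $i'\neq i$, then $p_{i'}\mid h_i-h_{i'}$. If $q_{D,j}\mid x+h_i$, then $q_{D,j}\mid j-Dh_i$. In both cases the prime would divide a non-zero integer of smaller absolute value, so the claim holds.

The numbers $h_i$ do not cover all residue classes modulo any prime $q$: they are all divisible by $q$ if $q\leq k$, and there are too few of them otherwise. So for $q\nmid W$ we can choose $y$ with $q\nmid\prod_iL_i(y)$. Hence the forms $L_i$ are admissible. Their leading coefficients $W/p_i$ are distinct and coprime to $\Delta_L$. Theorem~\ref{thm_maynard} now gives (ii) for infinitely many $y$.
\end{proof}

\subsection{Construction of large sums}

\begin{prop}\label{prop_main}
Let $d\geq2$, and let $\mc{P}$ be the set of primes $p\nmid R$ with a given Frobenius class in $\Gamma$. Let $f:\mc{I}\to\mb{C}$ satisfy $|f|\leq1$ and
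\begin{equation}\label{eq_lower}
|(T_{p\ell}f)(\mf{d})|\geq1\qquad\text{for all distinct }p,\ell\in\mc{P}\text{ and all }\mf{d}\in\mc{I}.
\end{equation}
Then $\mc{S}_f=\infty$.
\end{prop}

\begin{proof}
Let $m\in\mb{N}$. We will show that $\mc{S}_f\geq m/6-1$.

\textbf{Step 1: Choice of parameters.} Take $k$, $h_i$ and $p_i$ as in Lemma~\ref{lem_intervals}. For $I\subseteq\{1,\ldots,k\}$ put
\[
\bs{u}_I:=-d\sum_{j\notin I}\bs{e}_j,\qquad Q_I:=\prod_{j\notin I}p_j.
\]
Let $M:=2kd^2$, let $\Omega:=M\mb{Z}[\sqrt{-1}]\subset\mb{C}$, and write $\|z\|$ for the distance from $z\in\mb{C}$ to $\Omega$. Note that $\|z\|\leq|z|$, with equality when $|z|\leq M/2$. Let $\mb{T}$ be the product of copies of $\mb{C}/\Omega$ indexed by the pairs $(i,I)$ with $1\leq i\leq k$ and $I\subseteq\{1,\ldots,k\}$, equipped with the maximum metric. Let $\nu_0$ be given by Proposition~\ref{prop_recurrence} for this torus, with $\e:=1/k$ and with $U$ the set of all the vectors $\bs{u}_I+\bs{e}_i$.

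Since $F\geq d$, the numbers
\[
D_{\nu,I}:=(p_1\cdots p_k)^{F\nu}Q_I^{-d}\qquad(1\leq\nu\leq\nu_0,\ I\subseteq\{1,\ldots,k\})
\]
are integers. Let $\mc{B}$ be the finite set that they form. Only now do we choose $x$: let it be any of the integers supplied by Lemma~\ref{lem_intervals}, and write $x+h_i=p_i\ell_i$. By parts (i) and (iii) of that lemma and Lemma~\ref{lem_tp}(1), for $D=D_{\nu,I}$ we have
\begin{equation}\label{eq_window}
\sum_{Dx<n\leq D(x+h_k)}T_n=\sum_{i=1}^kT_{Dp_i\ell_i}=\sum_{i=1}^kt(\bs{u}_I+\bs{e}_i+F\nu\bs{1})\,T_{\ell_i}.
\end{equation}

\textbf{Step 2: Passing to negative exponents.} Define $\phi:\mc{J}\to\mb{T}$ by taking its $(i,I)$ coordinate to be the function $[Q_I]T_{\ell_i}f$ reduced modulo $\Omega$. Reduction modulo $\Omega$ commutes with the action of $\Lambda$. Let $\nu$ and $\mf{d}$ be given by Proposition~\ref{prop_recurrence} for this $\phi$. For each $I$, with $D=D_{\nu,I}$, put
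\[
\Sigma_I:=\sum_{Dx<\Nm\mf{a}\leq D(x+h_k)}f(Q_I\mf{d}\mf{a}).
\]
By~\eqref{eq_window},
\[
\Sigma_I=\sum_{i=1}^k\big(t(\bs{u}_I+\bs{e}_i+F\nu\bs{1})[Q_I]T_{\ell_i}f\big)(\mf{d}).
\]
By the choice of $\nu$ and $\mf{d}$, it follows that
\begin{equation}\label{eq_close}
\Big\|\Sigma_I-\sum_{i=1}^k\big(t(\bs{u}_I+\bs{e}_i)[Q_I]T_{\ell_i}f\big)(\mf{d})\Big\|\leq k\e=1.
\end{equation}

We evaluate the sum in~\eqref{eq_close} using Lemma~\ref{lem_tp}(1). If $i\notin I$, then $t(\bs{u}_I+\bs{e}_i)$ contains the factor $t_{p_i}(1-d)=0$. If $i\in I$, then
\[
t(\bs{u}_I+\bs{e}_i)[Q_I]=t_{p_i}(1)\prod_{j\notin I}t_{p_j}(-d)[p_j]=\sigma_IT_{p_i},
\]
where the sign $\sigma_I\in\{-1,+1\}$ does not depend on $i$. Writing $z_i:=(T_{p_i\ell_i}f)(\mf{d})$, we have shown that
\begin{equation}\label{eq_subsums}
\Big\|\Sigma_I-\sigma_I\sum_{i\in I}z_i\Big\|\leq1\qquad\text{for every }I\subseteq\{1,\ldots,k\}.
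\end{equation}
The numbers $z_i$ do not depend on $I$.

\textbf{Step 3: Selecting a subsum.} At least $m$ indices $i$ have $\ell_i\in\mc{P}$. For each of them $\ell_i\neq p_i$, and there are at most $d^2$ ideals of norm $p_i\ell_i$. Together with~\eqref{eq_lower}, this gives $1\leq|z_i|\leq d^2$. Choose a set $I$ of at least $m/4$ such indices for which the $z_i$ lie in a common closed quadrant. Projecting onto the bisector of that quadrant, we find that
\[
\frac m6\leq\frac{m}{4\sqrt2}\leq\Big|\sum_{i\in I}z_i\Big|\leq kd^2=\frac M2.
\]
By~\eqref{eq_subsums}, we get $|\Sigma_I|\geq\|\Sigma_I\|\geq m/6-1$.

Thus for infinitely many $x$ there is $D\in\mc{B}$ with
\[
\sup_{\mf{d}\in\mc{I}}\Big|\sum_{Dx<\Nm\mf{a}\leq Dx+Dh_k}f(\mf{d}\mf{a})\Big|\geq\frac m6-1.
\]
As $\mc{B}$ is finite, one value of $D$ occurs infinitely often. Taking $H=Dh_k$ in the definition of $\mc{S}_f$ finishes the proof.
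\end{proof}

\subsection{Conclusion}\label{sub_conclusion}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Suppose first that $d\geq2$. Let $\gamma\in\Gamma$ be an element as in the hypothesis, with $r$ fixed points, and let $\mc{P}$ be the set of primes $p\nmid R$ whose Frobenius class contains $\gamma$. For distinct $p,\ell\in\mc{P}$ there are exactly $r^2$ ideals of norm $p\ell$. So $(T_{p\ell}f)(\mf{d})$ is a sum of an odd number of signs in case a), and is a single value of $f$ in case b). In both cases~\eqref{eq_lower} holds, and Proposition~\ref{prop_main} applies.

Now let $K=\mb{Q}$ and $f:\mb{N}\to S^1$. Let $g:\mb{N}\to S^1$ be a pointwise limit of the functions $n\mapsto f(N!+n)$ along a sequence $N\to\infty$. For all $a,H\in\mb{N}$ we have, along this sequence,
\[
\Big|\sum_{n\leq H}g(an)\Big|=\lim_{N}\Big|\sum_{N!/a<n\leq N!/a+H}f(an)\Big|\leq\mc{S}_f.
\]
Tao's theorem, applied to $g$, gives $\mc{S}_f=\infty$.
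\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_main}]
If $d$ is odd, then the identity has an odd number of fixed points. If $\Gamma$ is doubly transitive and $d\geq3$, then the stabilizer of a point is transitive on the other $d-1\geq2$ points. By Jordan's theorem it contains an element with exactly one fixed point. In both cases Theorem~\ref{thm_main} a) gives $2\mc{D}_f\geq\mc{S}_f=\infty$.
\end{proof}

\section{Bounded Short Sums in Galois Fields}\label{sec_galois}

Both examples rely on the following observation.

\begin{lem}\label{lem_sparse}
Let $a\geq2$ be an integer, and let $\mc{R}\subset\mb{N}$ be finite. Suppose that $|T_nf|\leq1$ on $\mc{I}$ for all $n$, and that $T_nf$ vanishes on $\mc{I}$ unless $n=rm^a$ with $r\in\mc{R}$ and $m\in\mb{N}$. Then $\mc{S}_f\leq|\mc{R}|$.
\end{lem}

\begin{proof}
If $x$ is large in terms of $H$, then $(x,x+H]$ contains at most one integer $rm^a$ for each $r\in\mc{R}$.
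\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_galois}]
The ``only if'' statements follow from Theorem~\ref{thm_main}. For the converses, recall that the $g=g(p)$ prime ideals above a prime $p$ have a common degree $\delta=\delta(p)$, and that $g\delta=d$ if $p\nmid R$.

\textbf{Part b).} Let $f$ be the completely multiplicative function whose values at the primes above $p$ are the $g$th roots of unity, each taken once. Then
\[
\sum_{\mf{a}\in\mc{I}}f(\mf{a})\Nm\mf{a}^{-s}=\prod_p(1-p^{-g\delta s})^{-1}.
\]
The coefficients of this Dirichlet series lie in $\{0,1\}$, and are supported on the integers $rm^d$ with $r\mid R^{d-1}$. Since $d\geq2$, Lemma~\ref{lem_sparse} applies.

\textbf{Part a).} Let $d$ be even. For each $p$, write $g=\sum_{j\in E}2^j$ in binary. Let $\psi$ be the completely multiplicative function whose values at the $g$ primes above $p$ are the primitive $2^{j+1}$th roots of unity for $j\in E$, each taken once. All values of $\psi$ lie in the group $\mu_Q$ of $Q$th roots of unity, where $Q\geq2d$ is a fixed power of $2$.

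If $b$ is odd, then $z\mapsto z^b$ permutes the primitive $2^{j+1}$th roots of unity. Hence
\[
G(n):=\sum_{\Nm\mf{a}=n}\psi(\mf{a})^b
\]
is the same multiplicative function for all odd $b$. With $Y:=p^{-\delta s}$, its Euler factor at $p$ is
\begin{equation}\label{eq_flat}
\prod_{j\in E}(1+Y^{2^j})^{-1}=(1-Y)\prod_{j\geq0,\ j\notin E}(1+Y^{2^j}).
\end{equation}
The last product has coefficients in $\{0,1\}$, by the uniqueness of binary expansions. So $|G(n)|\leq1$ for all $n$. If $p\nmid R$, then $g\delta$ is even, so either $\delta$ is even or $0\notin E$. In both cases the left-hand side of~\eqref{eq_flat} is a power series in $p^{-2s}$. Thus $G$ is supported on the integers $rm^2$ with $r\mid R$.

Choose $\theta:\mu_Q\to\{-1,+1\}$ with $\theta(-z)=-\theta(z)$, and put $f:=\theta\circ\psi$. By Fourier expansion on $\mu_Q$, the function $f$ is a linear combination of the $\psi^b$ with $b$ odd. Each of these satisfies $T_n\psi^b=G(n)\psi^b$ on $\mc{I}$, so $T_nf=G(n)f$ on $\mc{I}$. Lemma~\ref{lem_sparse} gives $\mc{S}_f\leq2^{\omega(R)}$.
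\end{proof}

\section{The Long Sum Discrepancy}\label{sec_long}

In this section $f:\mc{I}\to\{-1,+1\}$ is completely multiplicative, and
\[
G(n):=\sum_{\Nm\mf{a}=n}f(\mf{a}),\qquad S(x):=\sum_{n\leq x}G(n).
\]
The function $G$ is multiplicative, and $\mc{D}_f=\sup_x|S(x)|$. If $G$ is unbounded, then $\mc{S}_f=\infty$, as we see by taking $H=1$.

\begin{lem}\label{lem_local}
Suppose that $d\geq2$ and that $G$ is bounded. Then $d=2$, and $f(\mf{p})=-f(\mf{p}')$ for every split prime $(p)=\mf{p}\mf{p}'$.
\end{lem}

\begin{proof}
Let $p$ split completely, and let $\e_1,\ldots,\e_d$ be the values of $f$ at the primes above $p$. Then
\[
G(p^2)=\sum_{i\leq j}\e_i\e_j=\frac{(\e_1+\cdots+\e_d)^2+d}{2}\geq\frac d2.
\]
Infinitely many primes split completely, so $G$ is unbounded if $d\geq3$. If $d=2$ and $\e_1=\e_2$, then $|G(p^u)|=u+1$ for all $u\geq0$.
\end{proof}

\begin{prop}\label{prop_quadratic}
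Let $K$ be quadratic, and suppose that $f(\mf{p})=-f(\mf{p}')$ for every split prime $(p)=\mf{p}\mf{p}'$. Then $\mc{S}_f<\infty$ and $\mc{D}_f=\infty$.
\end{prop}

\begin{proof}
Let $h:\mb{N}\to\{-1,+1\}$ be completely multiplicative, with $h(p):=f((p))$ for inert $p$ and $h(p):=1$ for all other $p$. For $r\mid R$, let $\e(r)$ be the value of $f$ at the unique ideal of norm $r$. The Euler factor of $G$ at $p$ is $(1-h(p)p^{-2s})^{-1}$ if $p\nmid R$, and is
\[
(1-\e(p)p^{-s})^{-1}=(1+\e(p)p^{-s})(1-h(p)p^{-2s})^{-1}
\]
if $p\mid R$. So $G(rm^2)=\e(r)h(m)$ for $r\mid R$, and $G$ vanishes at all other integers. Lemma~\ref{lem_sparse} gives $\mc{S}_f<\infty$. With $A(y):=\sum_{m\leq y}h(m)$, we also obtain
\begin{equation}\label{eq_scales}
S(y^2)=\sum_{r\mid R}\e(r)A(y/\sqrt r)\qquad(y>0).
\end{equation}
Suppose now that $|S(x)|\leq C$ for all $x$. We will show that $A$ is bounded, contrary to Tao's theorem.

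\textbf{Step 1: The structure of $h$.} Let $\chi(m):=h(m)1_{(m,R)=1}$. Then
\[
\sum_m\chi(m)m^{-2s}=\prod_{p\mid R}(1-\e(p)p^{-s})\sum_nG(n)n^{-s},
\]
so the partial sums of $\chi$ are at most $2^{\omega(R)}C$ in absolute value. Writing each integer as a product of a part composed of primes dividing $R$ and a part coprime to $R$, we deduce that
\begin{equation}\label{eq_polylog}
A(y)\ll(\log 2y)^{\omega(R)}\qquad(y\geq1).
\end{equation}
By Theorem~\ref{thm_chudakov}, $\chi$ is a Dirichlet character, say modulo $q$. For integers $v\geq0$ we then have $\chi(1+qv)=1$, and so $h(1+qv)=1$. By complete multiplicativity,
\begin{equation}\label{eq_periodic}
h(m+b)=h(m)\qquad\text{whenever }b\in\mb{N}\text{ and }qm\mid b.
\end{equation}

\textbf{Step 2: Separating the scales.} Fix $Y\in\mb{N}$ and put $B:=q\cdot(2Y)!$. Choose $\eta\in(0,1)$ so small that $\lfloor Y/\sqrt r+\eta\rfloor=\lfloor Y/\sqrt r\rfloor$ for all $r\mid R$. Since $R$ is squarefree, the numbers $1/\sqrt r$ with $r\mid R$ are linearly independent over $\mb{Q}$. By Kronecker's theorem there is a real $y>0$ such that
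\[
y\in Y+B\mb{N}+(0,\eta),\qquad y/\sqrt r\in B\mb{N}+(0,\eta)\quad\text{for all }r\mid R\text{ with }r>1.
\]
By~\eqref{eq_periodic}, we have $A(y+Y)-A(y)=A(2Y)-A(Y)$, and
\[
A\big((y+Y)/\sqrt r\big)-A(y/\sqrt r)=A(Y/\sqrt r)\qquad(r\mid R,\ r>1).
\]
Inserting these identities into~\eqref{eq_scales} gives
\[
S\big((y+Y)^2\big)-S(y^2)-S(Y^2)=A(2Y)-2A(Y).
\]
Hence $|A(2Y)-2A(Y)|\leq3C$ for every $Y\in\mb{N}$. By induction,
\[
|A(2^jY)|-3C\geq2^j\big(|A(Y)|-3C\big)\qquad(j\geq0).
\]
In view of~\eqref{eq_polylog}, this forces $|A(Y)|\leq3C$ for all $Y$, which is the required contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_mult}]
For $K=\mb{Q}$ we have $\mc{S}_f=\infty$ by Theorem~\ref{thm_main}. For $d\geq2$, Lemma~\ref{lem_local} shows that $\mc{S}_f=\infty$ unless $K$ and $f$ are as in Proposition~\ref{prop_quadratic}. Since $\mc{S}_f\leq2\mc{D}_f$, both assertions now follow from that proposition.
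\end{proof}

\end{document}
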